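\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\res}{res}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
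\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\CR}{\mathsf{C}(R)}
\newcommand{\MCM}{\mathrm{MCM}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Lt}{\otimes^{\mathrm{L}}}
\newcommand{\da}{\dagger}

\title{Resolving subcategories and the depth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be a thick subcategory of the totally $C$-reflexive modules which contains the semidualizing module $C$. Sanders proved that grade consistent functions classify the resolving subcategories between $\M$ and its thick closure. We show that such a classification is equivalent to a depth formula with infinitely generated coefficients. We then replace $C$ by semidualizing complexes over the completed local rings, which may vary with the prime. Finally, we show that Sanders' theorem becomes false if the condition $C\in\M$ is simply deleted, even over a one-dimensional domain.
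\end{abstract}

\maketitle

\section{Introduction}

Subcategories of $\md(R)$, for a commutative Noetherian ring $R$, can often be described by data on $\spec R$. For resolving subcategories the data are numerical. A function $f:\spec R\to\mathbb N$ is grade consistent if it is increasing and $f(p)\le\grade p$ for every $p$. Dao and Takahashi showed in \cite{DT} that these functions classify the resolving subcategories of modules of finite projective dimension; see also \cite{APST}. They obtained the same answer for dominant resolving subcategories over Cohen-Macaulay rings.

Sanders extended the classification in \cite{Sanders} to many other families, using a semidualizing module and Auslander-Buchweitz approximations. Later work has concentrated on subcategories whose thick closures contain residue fields, and on special rings. Takahashi described the dominant resolving subcategories of an arbitrary ring by depth conditions in \cite{Tak21}. He treated dominant local rings in \cite{Tak23} and derived categories of complete intersections in \cite{TakCI}. Kimura, Mifune, Otake and Takahashi treat locally quasi-dominant rings in \cite{KMOT}. Here we ask exactly when Sanders' classification holds.

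Throughout, $R$ is commutative and Noetherian. Modules are finitely generated unless they are called arbitrary or are denoted by $B$. We use the notation of \cite{Sanders}. Thus $\PP$ is the category of projective modules, $\Gamma$ is the set of grade consistent functions, and $\G_C$ is the category of totally $C$-reflexive modules. For a resolving subcategory $\M$, the modules with a finite resolution by objects of $\M$ form $\Delta(\M)$, and $\RR(\M)$ is the set of resolving subcategories $\X$ with $\M\subseteq\X\subseteq\Delta(\M)$. Let $m_p(X)\ge0$ be the least length of a resolution of $X_p$ by objects of $\add\M_p$, and set
\[
\Lambda_\M(f)=\{X\in\md(R)\mid m_p(X)\le f(p)\ \ \forall p\},\qquad
\Phi_\M(\X)(p)=\sup_{X\in\X}m_p(X).
\]
Thick subcategories of module categories are always assumed to contain $R$.

\begin{theorem}[{\cite[Theorem B]{Sanders}}]\label{sanders}
Let $C$ be a semidualizing module and $\M$ a thick subcategory of $\G_C$ with $C\in\M$. Then $\Lambda_\M$ and $\Phi_\M$ are inverse bijections between $\Gamma$ and $\RR(\M)$.
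\end{theorem}

To state our results, put
\[
\delta_p(X)=\depth R_p-\depth X_p,\qquad \delta_p(\X)=\sup_{X\in\X}\delta_p(X).
\]
Let $\CR$ be the category of modules $X$ with $\delta_p(X)\le0$ for all $p$. It contains every $\G_C$, and over a Cohen-Macaulay ring it is the category $\MCM$ of maximal Cohen-Macaulay modules. Let $\M^\top$ be the class of arbitrary modules $B$ with $\Tor_{>0}(M,B)=0$ for all $M\in\M$. Our first result gives a necessary and sufficient condition.

\begin{thmA}
The following are equivalent for a resolving subcategory $\M\subseteq\CR$.
\begin{enumerate}
\item $\Lambda_\M$ and $\Phi_\M$ are inverse bijections between $\Gamma$ and $\RR(\M)$.
\item The map $\X\mapsto\X\cap\Delta(\PP)$ is injective on $\RR(\M)$.
\item For all $X\in\Delta(\M)$, $B\in\M^\top$ and $p\in\spec R$ with $m_p(X)>0$, we have
\[\depth(X\Lt_RB)_p=\depth B_p-m_p(X).\]
\end{enumerate}
\end{thmA}

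The depth formula can be proved under much weaker hypotheses than those of Theorem \ref{sanders}. Let $\T$ and $\T_p$ be the thick subcategories of $D^b(R)$ and $D^b(R_p)$ generated by $\M$ and $\M_p$. Let $K(p)$ be the Koszul complex on generators of $p$. We call a semidualizing $\widehat{R_p}$-complex $C$ \emph{adapted to $\M$ at $p$} if $\widehat{M_p}$ is $C$-reflexive for every $M\in\M$, and $\Hom_R(K(p),C)$, regarded as an $R_p$-complex, lies in $\T_p$. No compatibility between different primes is required.

\begin{thmB}
Let $\M$ be a thick subcategory of $\CR$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\dim R<\infty$, and $\M$ has an adapted semidualizing complex at every prime.
\item[(b)] There is a semidualizing $R$-complex $C\in\T$ such that every module in $\M$ is $C$-reflexive.
\end{enumerate}
Then every $\X\in\RR(\M)$ satisfies
\[\X=\{X\in\Delta(\M)\mid\delta_p(X)\le\delta_p(\X)\ \ \forall p\}.\]
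In case {\rm(a)}, if the adapted complexes can be chosen to be modules, as they can when $R$ is Cohen-Macaulay, then $\Lambda_\M$ and $\Phi_\M$ are inverse bijections between $\Gamma$ and $\RR(\M)$. In case {\rm(b)}, sending $\X$ to $p\mapsto\delta_p(\X)$ is a bijection from $\RR(\M)$ onto
\[
\Gamma_C=\{f:\spec R\to\mathbb N\mid f(p)\le\depth R_p\ \forall p,\ \ p\mapsto f(p)+\sup C_p\text{ is increasing}\}.
\]
\end{thmB}

When $C$ is a module, $\Gamma_C=\Gamma$ and case (b) gives Theorem \ref{sanders}. Case (a) includes the dominant subcategories of any ring of finite dimension. It also applies to thick subcategories of $\MCM$ which are not dominant and which satisfy the hypothesis of Theorem \ref{sanders} for no choice of $C$; see Example \ref{exlocal}.

Our third result is a converse to Theorem \ref{sanders}.

\begin{thmC}
Let $R$ be local of positive depth and $C$ a semidualizing module. Let $\M\subseteq\CR$ be resolving, with $C\in\M$ and $\Ext^{>0}(M,C)=0$ for all $M\in\M$. Then $\Lambda_\M$ and $\Phi_\M$ are inverse bijections between $\Gamma$ and $\RR(\M)$ if and only if $\M$ is a thick subcategory of $\G_C$.
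\end{thmC}

The simplest statement one could hope for is that Theorem \ref{sanders} holds for every thick subcategory of $\G_C$, whether or not it contains $C$. This is false. For any field $k$, set
\[A=k[x_1,y_1,x_2,y_2]/\big((x_1,y_1)^2+(x_2,y_2)^2\big).\]

\begin{thmD}
Let $R$ be a Cohen-Macaulay local ring of positive dimension whose quotient by some system of parameters is $A$. There is a thick subcategory $\M$ of $\MCM$ such that, for every nonzero $f\in\Gamma$, the poset $\{\X\in\RR(\M)\mid\Phi_\M(\X)=f\}$ contains a copy of the power set of $k^\times$.
\end{thmD}

For example, over $k[[s^9,s^{12},s^{15},s^{28},s^{35}]]$ there are two grade consistent functions, while $\RR(\M)$ has at least $2^{|k^\times|}+1$ elements. We do not know whether the conditions of Theorem A force adapted complexes to exist at the primes of positive grade, or whether Theorem B(a) needs $\dim R<\infty$.

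Studying resolving subcategories through the depths of their Tor-orthogonal modules goes back to \cite{APST}, and is developed for finite flat dimension in \cite{HHL}. The depth formula originates with Auslander \cite{Aus}. Christensen and Jorgensen derived it from the vanishing of Tate homology in \cite{CJ}. Our proof of Proposition \ref{formula} is in the same spirit, and uses a derived form of the approximations of \cite{AB}. For the relation between the depth formula and bounds on the vanishing of $\Tor$ and $\Ext$, and for earlier failures of these properties, see \cite{JS} and \cite{KLS}.

Sections \ref{prelimcx} and \ref{prelimres} collect the background. Theorem A is proved in Section \ref{criterion}, and Theorem B in Section \ref{semi}, which ends with examples. Section \ref{converse} contains the proof of Theorem C, and the last section that of Theorem D.

\section{Preliminaries: Depth and Semidualizing Complexes}\label{prelimcx}

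Complexes are graded cohomologically. We write $\inf Y$ and $\sup Y$ for the infimum and supremum of $\{i\mid H^i(Y)\ne0\}$. We regard $D^b(R)$ as the full subcategory of $D(R)$ of complexes with finitely generated total cohomology. The fiber of a morphism is its cone shifted by $[-1]$.

Over a local ring, let $K$ be the Koszul complex on generators of the maximal ideal, placed in degrees $\le0$, and write $Y^K=\Hom(K,Y)$. The maximal ideal annihilates the cohomology of $Y^K$, and $\depth Y=\inf Y^K$; see \cite{FI}. In particular, $\depth0=\infty$, and the depth lemma holds for exact triangles. We define $\delta_p$ for complexes by the same formula as for modules. The next lemma is standard.

\begin{lemma}\label{depth}
Let $Y$ be a complex of arbitrary modules with $\inf Y>-\infty$.
\begin{enumerate}
\item $\inf Y=\inf\{\depth Y_p\mid p\in\spec R\}$.
\item If $R$ is local and $0\ne Z\in D^b(R)$, then $\depth\RHom(Z,Y)=\depth Y-\sup Z$.
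\item If $R$ is local and $P\ne0$ is perfect, then $\depth(P\Lt Y)=\depth Y-\pd P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $Y\neq0$. If $i=\inf Y$ and $s=\sup Z$, then $\RHom(Z,Y)$ has no cohomology below degree $i-s$, and its cohomology in that degree is $\Hom(H^s(Z),H^i(Y))$. Taking $Z=K(p)$ shows that $\depth Y_p\ge i$, with equality exactly when $p$ is associated to $H^i(Y)$. This gives (1). Replacing $Y$ by $Y^K$ and using Nakayama's lemma gives (2). For (3), take $Z=\RHom(P,R)$ in (2).
\end{proof}

A complex $C\in D^b(R)$ is semidualizing if $R\to\RHom(C,C)$ is an isomorphism. Write $X^\da=\RHom(X,C)$. A complex $X\in D^b(R)$ is $C$-reflexive if $X^\da\in D^b(R)$ and $X\to X^{\da\da}$ is an isomorphism. The $C$-reflexive complexes form a thick subcategory containing $R$ and $C$, and both notions are preserved by localization and completion. Over a Cohen-Macaulay local ring, every semidualizing complex is a shift of a module. These facts can be found in \cite{Chr}.

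If $X$ is $C$-reflexive, Lemma \ref{depth}(2) gives $\depth X_p=\depth C_p-\sup X^\da_p$. Comparing with the case $X=R$, we obtain
\begin{equation}\label{gdim}
\delta_p(X)=\sup X_p^\da-\sup C_p .
\end{equation}
When $C$ is a module, this shows that $\G_C$ consists of the $C$-reflexive modules in $\CR$. Hence every thick subcategory of $\G_C$ is thick in $\CR$.

We will often use the following. For $N\in D^b(R)$ and any integer $n$, truncating a projective resolution of $N$ gives an exact triangle
\begin{equation}\label{approx}
P\to N\to Z\to P[1],\qquad P\text{ perfect},\quad\sup Z\le-n .
\end{equation}

\section{Preliminaries: Resolving Subcategories}\label{prelimres}

A subcategory of $\md(R)$ is resolving if it contains $R$ and is closed under summands, extensions and kernels of surjections. A resolving subcategory $\M\subseteq\N$ is thick in $\N$ if it contains every module in $\N$ which is the cokernel of an injection between modules in $\M$. Resolving subcategories are detected by $\Tor$.

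\begin{lemma}\label{tor}
Let $\X$ be resolving and $X\in\md(R)$. Then $X\in\X$ if and only if $\Tor_{>0}(X,B)=0$ for all $B\in\X^\top$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.3]{AT}, the double $\Tor_1$-orthogonal of $\X$, taken among arbitrary modules, is the class of direct limits of modules in $\X$. Since $\X$ is closed under syzygies, its $\Tor_1$-orthogonal is $\X^\top$. A finitely presented direct limit of modules in $\X$ is a summand of one of them.
\end{proof}

For the rest of the paper, $\M\subseteq\CR$ is a resolving subcategory. We recall some facts from \cite[Section 2]{Sanders}. The category $\Delta(\M)$ is thick in $\md(R)$. We have $m_p(X)\le n$ if and only if $(\Omega^nX)_p\in\add\M_p$, and the modules with this property form a resolving subcategory. A module $X$ is in $\M$ if and only if $m_p(X)=0$ for all $p$.

If $X_p$ is a summand of $M_p$, then the same holds near $p$. So the sets $\{p\mid m_p(X)\le n\}$ are open, and $m_p(X)$ is increasing in $p$. Since $\M\subseteq\CR$, the Auslander-Buchsbaum formula gives
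\begin{equation}\label{pd}
m_p(X)=\pd X_p\qquad\text{for }X\in\Delta(\PP)\text{ with }X_p\ne0 .
\end{equation}

For $1\le n\le\grade p$, the complex $F=\Hom(K(p),R)$ is exact in degrees less than $n$. Let $E(p,n)$ be the cokernel of $F^{n-1}\to F^n$. This module has projective dimension $n$ at each prime containing $p$, and is free at all other primes.

\begin{lemma}\label{section}
For $f\in\Gamma$, we have $\Lambda_\M(f)\in\RR(\M)$, $\Lambda_\M(f)\cap\Delta(\PP)=\Lambda_\PP(f)$, and
\[\Phi_\M(\Lambda_\PP(f))=\Phi_\M(\Lambda_\M(f))=f.\]
\end{lemma}

\begin{proof}
The category $\Lambda_\M(f)$ is resolving and contains $\M$. If $X\in\Lambda_\M(f)$, the open sets $\{p\mid m_p(X)\le n\}$ cover $\spec R$. So one of them is $\spec R$, and $X\in\Delta(\M)$. This applies also to $\M=\PP$, so the second claim follows from \eqref{pd}. The last claim holds because $E(p,f(p))\in\Lambda_\PP(f)$ whenever $f(p)>0$.
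\end{proof}

By \cite[Theorem 1]{KS}, the modules in $\T$ are exactly those in $\Delta(\M)$; see also \cite[Section 2]{KMOT}. Note that $X\Lt B$ has bounded cohomology for $X\in\T$ and $B\in\M^\top$. The next two lemmas let us pass from complexes to modules, and from $R_p$ to $R$.

\begin{lemma}\label{module}
Let $X\in D^b(R)$ with $\inf X\ge0$. There is an exact triangle $F\to X\to M\to F[1]$, where $M$ is a module and $F$ is a bounded complex of projective modules in positive degrees. For every $p$ we have
\[\max\{\delta_p(M),0\}=\max\{\delta_p(X),0\}.\]
Consequently, if $\M$ is thick in $\CR$ and $X\in\T$ has $\delta_p(X)\le0$ for all $p$, then $\inf(X\Lt B)\ge0$ for all $B\in\M^\top$.
\end{lemma}

\begin{proof}
Take a bounded above projective resolution $G$ of $X$, and let $F=G^{\ge1}$. Then $G/F$ is a resolution of a module $M$. Since $\depth F_p>\depth R_p$, the equality follows from the depth lemma. In the last statement, $\inf X\ge0$ by Lemma \ref{depth}(1), and $M\in\Delta(\M)\cap\CR=\M$. So neither $F\Lt B$ nor $M\Lt B$ has cohomology in negative degrees.
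\end{proof}

\begin{lemma}\label{lift}
For $Y\in\T_p$, there is an $X\in\T$ with $X_p\cong Y\oplus Y[-1]$. If $Y$ has finite length cohomology, we can choose $X$ with support in $V(p)$.
\end{lemma}

\begin{proof}
Morphisms in $D^b(R)$ localize, so every morphism $X_p\to X'_p$ lifts to $R$ after multiplication by a unit. Hence the localizations of objects of $\T$ form a triangulated subcategory, and $Y$ is a summand of $X'_p$ for some $X'\in\T$.

Suppose $Y$ has finite length cohomology. Choose generators $\mathbf x$ of $p$ and an $n$ such that each $x_i^n$ acts as zero on $Y$ in $D^b(R_p)$. Then $Y$ is a summand of $K(\mathbf x^n)\otimes Y$. So in this case we may replace $X'$ by $K(\mathbf x^n)\otimes X'$, which is supported in $V(p)$.

Now lift a unit multiple of the idempotent of $X'_p$ with kernel $Y$ to an endomorphism of $X'$, and let $X$ be its fiber.
\end{proof}

\section{Grade Consistent Functions and the Depth Formula}\label{criterion}

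In this section we prove Theorem A and record what it says about varying $\M$.

\begin{proof}[Proof of Theorem A]
By Lemma \ref{section}, $\Lambda_\M(f)\cap\Delta(\PP)$ determines $f$. So (1) implies (2).

Assume (2), and fix $p$ and $B\in\M^\top$. If $\grade p=0$, every module in $\Delta(\PP)$ is free at $p$. Then $\{X\in\Delta(\M)\mid m_p(X)=0\}$ is an element of $\RR(\M)$ containing $\Delta(\PP)$. By (2) it equals $\Delta(\M)$, and (3) is vacuous at $p$.

So suppose $\grade p>0$. For $X\in\Delta(\M)$ set $e(X)=\depth(X\Lt B)_p$, and let
\[b=e(R)=\depth B_p,\qquad b_0=\inf\{e(M)\mid M\in\M\}.\]
Thus $0\le b_0\le b\le\infty$. For an integer $j\le b_0$, each of the conditions $e(X)\ge j$ and $m_p(X)\le b-j$ on $X\in\Delta(\M)$ defines an element of $\RR(\M)$. They agree on $\Delta(\PP)$, by \eqref{pd} and Lemma \ref{depth}(3). So (2) gives
\begin{equation}\label{levels}
e(X)\ge j\iff m_p(X)\le b-j\qquad(X\in\Delta(\M),\ j\le b_0).
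\end{equation}

We claim that $b_0=b$. If not, choose $M\in\M$ with $e(M)=b_0$. Generators $x_1,\dots,x_r$ of $p$ define an injection $M\to M^r$, since $M\in\CR$ and $\grade p>0$. Its cokernel is $X=M\Lt E(p,1)$. We have $m_p(X)\le1\le b-b_0$, while $e(X)=b_0-1$ by Lemma \ref{depth}(3). This contradicts \eqref{levels}.

Hence \eqref{levels} holds for all integers $j\le b$. If $b=\infty$, it gives $e(X)=\infty$. If $b<\infty$ and $n=m_p(X)>0$, the cases $j=b-n$ and $j=b-n+1$ give $e(X)=b-n$. This proves (3).

Finally assume (3), and let $\X\in\RR(\M)$. Taking $B=R$ shows that $m_p(X)\le\depth R_p$ for $X\in\Delta(\M)$. Since $m_p(X)$ is increasing in $p$ and $\grade p=\min_{q\supseteq p}\depth R_q$, the function $f=\Phi_\M(\X)$ is in $\Gamma$. Let $X\in\Delta(\M)$ and $B\in\M^\top$. If $m_p(X)=0$, then $(X\Lt B)_p$ is concentrated in degree zero and has nonnegative depth. Thus (3) and Lemma \ref{depth}(1) give
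\[\Tor_{>0}(X,B)=0\iff m_p(X)\le\depth B_p\ \text{ for all }p.\]
In particular, every $B\in\X^\top$ satisfies $\depth B_p\ge f(p)$ for all $p$, and so lies in $\Lambda_\M(f)^\top$. Lemma \ref{tor} gives $\Lambda_\M(f)\subseteq\X$, and the other inclusion is clear. With Lemma \ref{section}, this proves (1).
\end{proof}

Let $\mathfrak S$ be the collection of all $\M\subseteq\CR$ satisfying the conditions of Theorem A. The remaining assertions of \cite[Theorem B]{Sanders} hold on all of $\mathfrak S$.

\begin{corollary}\label{patch}
If $\M\in\mathfrak S$, then $m_p(X)=\max\{\delta_p(X),0\}$ for $X\in\Delta(\M)$, and $\M$ is thick in $\CR$. The map $(\M,f)\mapsto\Lambda_\M(f)$ is a bijection from $\mathfrak S\times\Gamma$ to $\bigcup_{\M\in\mathfrak S}\RR(\M)$. For $\M\subseteq\N$ in $\mathfrak S$ we have
\[\Lambda_\M(f)=\Lambda_\N(f)\cap\Delta(\M),\qquad\Lambda_\N(f)=\res(\N\cup\Lambda_\M(f)),\]
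where $\res$ denotes resolving closure.
\end{corollary}

\begin{proof}
The formula for $m_p$ follows from condition (3) with $B=R$, together with $\M\subseteq\CR$. It shows that $\M=\X\cap\CR$ for every $\X\in\RR(\M)$. This gives thickness and the bijection. The formula also gives the first displayed equality. The category $\res(\N\cup\Lambda_\M(f))$ is in $\RR(\N)$ and lies between $\Lambda_\PP(f)$ and $\Lambda_\N(f)$, so condition (2) gives the second.
\end{proof}

\section{Resolving Subcategories and Semidualizing Complexes}\label{semi}

In this section $\M$ is thick in $\CR$. We first show that, in the presence of an adapted complex, a crude uniform bound already implies the exact depth formula.

\begin{prop}\label{formula}
Let $C$ be adapted to $\M$ at $p$, and let $B$ be an arbitrary module. Suppose there is an integer $c$ such that
\begin{equation}\label{bound}
\inf(Y\Lt_RB)\ge\inf Y-c\qquad\text{for all }Y\in\T_p .
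\end{equation}
Then $\depth(X\Lt_RB)_p=\depth B_p-\delta_p(X)$ for all $X\in\T$.
\end{prop}

\begin{proof}
Set $S=\widehat{R_p}$ and $K=K(p)$. We may assume $X_p\ne0$. The complex $S\otimes X$ is $C$-reflexive. Put $N=(S\otimes X)^\da$ and $s=\sup N$, so that $s=\delta_p(X)+\sup C$ by \eqref{gdim}. For large $n$, take a triangle \eqref{approx} over $S$. Then $\sup P=s$. The map $X_p^K\to(S\otimes X)^K$ is a quasi-isomorphism, so dualizing gives an exact triangle in $D(R_p)$
\[(Z^\da)^K\to X_p^K\to\Hom_S(P,C^K)\to(Z^\da)^K[1].\]
The second term is in $\T_p$. So is the third, because $C^K\in\T_p$ and $P$ is perfect. Hence $(Z^\da)^K\in\T_p$. Moreover, $\inf(Z^\da)^K\ge\depth C+n$ by Lemma \ref{depth}(2).

Let $W=C^K\Lt_RB$. This is a complex of $S$-modules with $\inf W>-\infty$, and the maximal ideal annihilates its cohomology. Tensor the triangle with $B$ and apply \eqref{bound} to its first term. We find that $(X\Lt B)_p^K$ and $\Hom_S(P,W)$ have the same cohomology in degrees less than $\depth C+n-c-1$. By Lemma \ref{depth}(1) and (2), $\inf\Hom_S(P,W)=\inf W-s$, which does not depend on $n$. Letting $n$ grow, we obtain
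\[\depth(X\Lt B)_p=\inf W-\sup C-\delta_p(X).\]
The case $X=R$ identifies $\inf W-\sup C$ with $\depth B_p$.
\end{proof}

It remains to prove \eqref{bound} for $B\in\M^\top$. The difficulty is that an object of $\T_p$ may extend to $R$ with very small depth at other primes. The next lemma repairs this one prime at a time.

\begin{lemma}\label{repair}
Suppose $d=\dim R<\infty$, and let $C$ be adapted to $\M$ at $q$. Let $X\in\T$ and $a\ge0$ satisfy $\inf X_{q'}\ge-a$ for all $q'\subsetneq q$, and $\delta_q(X)>a+2d$. Then there is an $X'\in\T$ with $\delta_q(X')<\delta_q(X)$ and $X'_{q'}\cong X_{q'}$ for all $q'\notin V(q)$.
\end{lemma}

\begin{proof}
Let $(S,\nn)$ be the completion of $R_q$, and write $K=K(q)=K(\mathbf x)$. Put $N=(S\otimes X)^\da$ and $s=\sup N=\delta_q(X)+\sup C$. A prime $\fP\ne\nn$ of $S$ contracts to a prime properly contained in $q$, so $\depth(S\otimes X)_\fP\ge-a$. By \eqref{gdim},
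\[\sup N_\fP\le d+a+\sup C<s-d.\]
Thus $H^i(N)$ has finite length for $i\ge s-d$. Since $\dim S\le d$, the soft truncation $\tau^{<s-d}N$ has no local cohomology in degrees $\ge s$. It follows that the natural map
\[\varinjlim_nH^s\Hom(K(\mathbf x^n),N)=H^s_\nn(N)\to H^s(N)\]
is bijective. So for suitable $n$ and $r$, there is a morphism
\[P=(S\otimes K(\mathbf x^n))^r[-s]\to N\]
which is surjective on $H^s$. Its cone $Z$ has $\sup Z<s$.

The complex $Y=P^\da$ has finite length cohomology. It lies in $\T_q$, because $C^K\in\T_q$ and $K(\mathbf x^n)$ is in the thick subcategory generated by $K$. By Lemma \ref{depth}(2), $\depth Y=\depth C-s=\depth X_q$. Let $U$ be the fiber of the composition
\[\varphi:X_q\to S\otimes X\cong N^\da\to Y\]
in $D(R_q)$. Then $U^K\cong(Z^\da)^K$, so $\depth U=\depth C-\sup Z>\depth X_q$.

By Lemma \ref{lift}, there is a $Y'\in\T$ supported in $V(q)$ with $Y'_q\cong Y\oplus Y[-1]$. Lift a unit multiple of $(\varphi,0)$ to a morphism $X\to Y'$, and let $X'$ be its fiber. Then $X'$ agrees with $X$ outside $V(q)$, and $X'_q\cong U\oplus Y[-2]$ has larger depth than $X_q$.
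\end{proof}

\begin{prop}\label{uniform}
Assume {\rm(a)} or {\rm(b)} of Theorem B. For every prime $p$ and every $B\in\M^\top$, there is a $c$ for which \eqref{bound} holds.
\end{prop}

\begin{proof}
By shifting and Lemma \ref{lift}, it suffices to find a $c$ such that $\inf(X\Lt B)_p\ge-c$ for all $X\in\T$ with $\inf X_p\ge0$. Fix such an $X$.

Assume (a), and let $d=\dim R$. We show by induction on $h$ that, without changing $X_p$, we can arrange
\begin{equation}\label{heights}
\inf X_q\ge-2dh\qquad\text{for all primes $q$ of height less than }h.
\end{equation}
This is vacuous for $h=0$. Suppose it holds for $h$, and set $a=2dh$. The primes $q$ with $\inf X_q<-a$ form a closed set which contains neither $p$ nor any prime of height less than $h$. So only finitely many of them have height $h$, and none is contained in $p$. At each such $q$ of height $h$, apply Lemma \ref{repair} until $\delta_q(X)\le a+2d$. This does not change $X$ at $p$ or at any other prime of height at most $h$. Now $\depth X_q\ge-a-2d$, and Lemma \ref{depth}(1) over $R_q$ gives $\inf X_q\ge-a-2d$. This proves \eqref{heights} for $h+1$.

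Taking $h=d+1$, we may assume $\inf X\ge-2d(d+1)$. Let $c=2d(d+1)+d$. Then $X[-c]$ has depth at least $d$ at every prime, and Lemma \ref{module} gives $\inf(X\Lt B)\ge-c$.

Assume (b). Take a triangle \eqref{approx} for $N=X^\da$ with $\sup Z<\inf C$. It yields an exact triangle $Z^\da\to X\to P^\da\to Z^\da[1]$. Since $C\in\T$, both $P^\da$ and $Z^\da$ are in $\T$. For every $q$,
\[\depth Z_q^\da=\depth C_q-\sup Z_q\ge\depth C_q-\sup C_q=\depth R_q .\]
So $\inf(Z^\da\Lt B)\ge0$ by Lemma \ref{module}. On the other hand, $\sup X_p^\da=\depth C_p-\depth X_p\le\depth C_p$ and $\sup Z<\depth C_p$. Hence $\sup P_p\le\depth C_p$. As $P^\da\Lt B\cong\RHom(P,C\Lt B)$, we get
\[\inf(P^\da\Lt B)_p\ge\inf(C\Lt B)-\depth C_p .\]
The right side is independent of $X$, and it is not $-\infty$ because $C\in\T$.
\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem B]
In case (b), $\widehat{R_p}\otimes C$ is adapted to $\M$ at $p$. So Propositions \ref{formula} and \ref{uniform} apply at every prime in both cases. With Lemma \ref{depth}(1), they show that for $X\in\Delta(\M)$ and $B\in\M^\top$,
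\[\Tor_{>0}(X,B)=0\iff\delta_p(X)\le\depth B_p\ \text{ for all }p.\]
Let $\X\in\RR(\M)$ and $f(p)=\delta_p(\X)$. Note that $0\le f(p)\le\depth R_p$. Every $B\in\X^\top$ has $\depth B_p\ge f(p)$ for all $p$. So if $X\in\Delta(\M)$ has $\delta_p(X)\le f(p)$ for all $p$, then $X\in\X$ by Lemma \ref{tor}. This is the asserted description of $\X$.

Assume (a), with adapted complexes which are modules. For $p\subseteq q$, choose a prime $\fP$ of $S=\widehat{R_q}$ lying over $p$. Let $X\in\X$ and $N=(S\otimes X)^\da$. The behavior of depth under flat local extensions \cite[Proposition 1.2.16]{BH} and \eqref{gdim} give
\[\delta_p(X)=\delta_\fP(S\otimes X)=\sup N_\fP\le\sup N=\delta_q(X).\]
So $f$ is increasing, and hence $f\in\Gamma$. Thus $\X\cap\Delta(\PP)=\Lambda_\PP(f)$, which determines $f$ and therefore $\X$. Theorem A now gives the bijection with $\Gamma$. The same argument applies in case (b) when $C$ is a module, which recovers Theorem \ref{sanders}.

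Assume (b). By \eqref{gdim}, $f(p)+\sup C_p=\sup_{X\in\X}\sup X_p^\da$ is increasing in $p$, so $f\in\Gamma_C$. Conversely, take any $f\in\Gamma_C$. The modules $X\in\Delta(\M)$ with $\delta_q(X)\le f(q)$ for all $q$ form an element $\X$ of $\RR(\M)$. We must show that $\delta_p(\X)=f(p)$, and we may assume $f(p)>0$. Set
\[Y=\Hom(K(p),C)[f(p)+\sup C_p]\in\T.\]
This complex vanishes outside $V(p)$. For $q\supseteq p$, \eqref{gdim} gives
\[\delta_q(Y)=f(p)+\sup C_p-\sup C_q\le f(q)\le\depth R_q .\]
So $\inf Y\ge0$ by Lemma \ref{depth}(1), and $\delta_p(Y)=f(p)$. The module attached to $Y$ by Lemma \ref{module} lies in $\X$ and attains the value $f(p)$ at $p$.
\end{proof}

\begin{example}\label{exlocal}
Let $\dim R<\infty$, let $C$ be a semidualizing module, and let $V\subseteq\spec R$ be specialization closed. The category
\[\M=\{M\in\G_C\mid M_p\in\G_{R_p}\text{ for all }p\notin V\}\]
is thick in $\G_C$. At $p\notin V$, the module $\widehat{R_p}$ is adapted. For $p\in V$, Lemma \ref{module} attaches to $\Hom(K(p),C)$ a module in $\G_C$ which is free outside $V$. So $\Hom(K(p),C)\in\T$, and $\widehat{C_p}$ is adapted. Thus $\Gamma$ classifies $\RR(\M)$.

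Now let $(R,\mm,k)$ be Cohen-Macaulay and not Gorenstein on the punctured spectrum, let $C=\omega$ be a canonical module, and let $V=\{\mm\}$. Then $\omega\notin\M$. Since $\M$ contains a syzygy of $k$, the only semidualizing module $C'$ with $\M\subseteq\G_{C'}$ is $\omega$. So Theorem \ref{sanders} does not apply to $\M$.
\end{example}

\begin{example}
Let $Q\to R$ be a finite map of Noetherian rings with $\pd_QR<\infty$, and set $C=\RHom_Q(R,Q)$. Since $X^\da\cong\RHom_Q(X,Q)$, the complex $C$ is semidualizing, and every $R$-complex which is perfect over $Q$ is $C$-reflexive. Let $\M=\{M\in\CR\mid\pd_QM<\infty\}$. Applying Lemma \ref{module} to $C[-n]$ for large $n$ shows that $C\in\T$. Hence $\Gamma_C$ classifies $\RR(\M)$. If $Q$ is local and $R=Q/I$, then $C$ is a shift of a module only when $I$ is a perfect ideal.
\end{example}

\begin{example}
Let $\dim R<\infty$ and $\M=\CR$. Then $\T=D^b(R)$, and a dualizing complex of $\widehat{R_p}$ is adapted at $p$. In this case Theorem B recovers Takahashi's description of dominant subcategories by depth conditions \cite{Tak21}.
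\end{example}

\section{The Necessity of Total Reflexivity}\label{converse}

In this section $(R,\mm,k)$ is local of depth $t>0$, and $C$ and $\M$ are as in Theorem C. Note that $Y^\da\in D^b(R)$ for all $Y\in\T$.

\begin{lemma}\label{extsup}
If $\M$ satisfies the conditions of Theorem A, then $\sup Y^\da=\delta_\mm(Y)$ for all $Y\in\T$.
\end{lemma}

\begin{proof}
We may assume $Y\ne0$. Replacing $Y$ by $Y^K$ changes neither side, and a shift changes both sides equally. So we may assume that $Y$ has finite length cohomology and $\delta_\mm(Y)=1$. Then $\inf Y=t-1\ge0$. Lemma \ref{module} gives a triangle $F\to Y\to X\to F[1]$ with $X\in\Delta(\M)$ and $\delta_\mm(X)=1$. By Corollary \ref{patch}, $m_\mm(X)=1$. Since $F^\da$ lives in negative degrees, it suffices to show that $\sup X^\da=1$.

Let $B=\Hom(C,E)$, where $E$ is the injective hull of $k$. For every module $M$ we have $M\Lt B\cong\Hom(M^\da,E)$. Hence $B\in\M^\top$, and Lemma \ref{depth}(2) gives $\depth B=0$ and $\depth(X\Lt B)=-\sup X^\da$. Condition (3) of Theorem A now says that $\sup X^\da=1$.
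\end{proof}

\begin{proof}[Proof of Theorem C]
One direction is Theorem \ref{sanders}. For the other, $\M$ is thick in $\CR$ by Corollary \ref{patch}, so it suffices to show that each $M\in\M$ is $C$-reflexive. Let $U$ be the fiber of $M\to M^{\da\da}$.

Given $n$, take a triangle \eqref{approx} for $N=M^\da$. Let $Y$ be the fiber of the composition $M\to M^{\da\da}\to P^\da$. Since $C\in\M$, we have $Y\in\T$. Under the isomorphism $P\cong P^{\da\da}$, the dual of this composition is the original map $P\to M^\da$. So $Y^\da\cong Z$, and Lemma \ref{extsup} gives $\depth Y\ge t+n$. Also $\depth Z^\da\ge t+n$, by Lemma \ref{depth}(2). The octahedral axiom gives an exact triangle $U\to Y\to Z^\da\to U[1]$, so $\depth U\ge t+n$.

Since $n$ is arbitrary, $U^K=0$. Each $H^i(U)$ is finitely generated, so Nakayama's lemma, applied to one Koszul generator at a time, shows that $U=0$.
\end{proof}

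\section{Thick Subcategories Which Do Not Contain $C$}\label{counter}

Write $A=Q_1\otimes_kQ_2$, where $Q_j=k[x_j,y_j]/(x_j,y_j)^2$, and let $I_j=(x_j,y_j)A$. Since $A$ is free over $Q_j$, for every $A$-module $L$ we have
\begin{equation}\label{base}
\Tor_i^A(L,A/I_j)\cong\Tor_i^{Q_j}(L,k).
\end{equation}
For $\sigma,\tau\in k^\times$, let $u=(x_1,y_1)$ and $v_\tau=(x_2,\tau y_2)$ in $A^2$, and set
\[L_\sigma=A/(x_1-x_2,\ y_1-\sigma y_2),\qquad N_\tau=A^2/(Au+Av_\tau).\]
The module $L_\sigma$ is free of rank one over both $Q_1$ and $Q_2$.

\begin{lemma}\label{artin}
If an $A$-module $L$ is free over both $Q_1$ and $Q_2$, then $\Tor^A_{>1}(L,N_\tau)=0$. Furthermore, $\Tor_1^A(L_\sigma,N_\tau)\ne0$ if and only if $\sigma=\tau$.
\end{lemma}

\begin{proof}
We have $Au\cong A/I_1$ and $Av_\tau\cong A/I_2$. For the natural bigrading of $A$, these submodules of $A^2$ can meet only in bidegree $(1,1)$. Suppose $wu=w'v_\tau$, where $w$ is a linear form in $x_2,y_2$ and $w'$ is a linear form in $x_1,y_1$. Then $x_1w=w'x_2$ and $y_1w=\tau w'y_2$. The first equation forces $w\in kx_2$ and the second forces $w\in ky_2$, so $w=0$. Thus we have an exact sequence
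\[0\to A/I_1\oplus A/I_2\xrightarrow{(u,\,v_\tau)}A^2\to N_\tau\to0 .\]
With \eqref{base}, it proves the first claim. It also identifies $\Tor_1^A(L_\sigma,N_\tau)$ with the kernel of the map $k^2\to L_\sigma^2\cong Q_2^2$ sending the basis vectors to $(x_2,\sigma y_2)$ and $(x_2,\tau y_2)$. These are linearly dependent exactly when $\sigma=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\mm$ be the maximal ideal of $R$, let $d=\dim R$, and let $\mathbf t$ be a system of parameters with $R/\mathbf tR=A$. Define
\[\M=\{M\in\MCM\mid\Tor^R_{\gg0}(M,A/I_1\oplus A/I_2)=0\}.\]
This is a thick subcategory of $\MCM$. For $M\in\MCM$ and an $A$-module $N$, we have $\Tor^R_i(M,N)\cong\Tor_i^A(M/\mathbf tM,N)$. The rings $Q_j$ are Artinian, so \eqref{base} shows that $M\in\M$ if and only if $M/\mathbf tM$ is free over both of them. By Lemma \ref{artin},
\begin{equation}\label{one}
\Tor^R_{>1}(M,N_\tau)=0\qquad\text{for all }M\in\M\text{ and }\tau\in k^\times .
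\end{equation}

The Koszul complex on $\mathbf t$ gives $\Tor_j^R(L_\sigma,A)\cong L_\sigma^{\binom dj}$. So for an $A$-module $N$, there is a change of rings spectral sequence
\[E^2_{ij}=\Tor^A_i(L_\sigma,N)^{\binom dj}\Longrightarrow\Tor^R_{i+j}(L_\sigma,N).\]
For $N=A/I_1\oplus A/I_2$, it shows that $\Tor^R_{>d}(L_\sigma,N)=0$. Hence $\Omega_R^dL_\sigma\in\M$. For $N=N_\tau$, it is concentrated in the columns $i=0,1$, and so
\begin{equation}\label{top}
\Tor^R_{>d+1}(L_\sigma,N_\tau)=0,\qquad\Tor^R_{d+1}(L_\sigma,N_\tau)\cong\Tor^A_1(L_\sigma,N_\tau).
\end{equation}

Now let $0\ne f\in\Gamma$ and $n=f(\mm)$, so that $1\le n\le d$. For $\Sigma\subseteq k^\times$, set
\[\X_\Sigma=\{X\in\Lambda_\M(f)\mid\Tor^R_{>n}(X,N_\tau)=0\text{ for all }\tau\in k^\times\setminus\Sigma\}.\]
This category is resolving, and it contains $\M$ by \eqref{one}. It also contains $\Lambda_\PP(f)$, whose modules have projective dimension at most $n$. By Lemma \ref{section}, $\X_\Sigma\in\RR(\M)$ and $\Phi_\M(\X_\Sigma)=f$.

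The module $X_\sigma=\Omega_R^{d-n}L_\sigma$ is free on the punctured spectrum and has $m_\mm(X_\sigma)\le n$. So it lies in $\Lambda_\M(f)$. By \eqref{top} and Lemma \ref{artin}, $X_\sigma\in\X_\Sigma$ if and only if $\sigma\in\Sigma$. Therefore $\X_\Sigma\subseteq\X_{\Sigma'}$ if and only if $\Sigma\subseteq\Sigma'$.
\end{proof}

\begin{example}
Theorem D applies to each of the following rings.
\begin{enumerate}
\item $A[[t_1,\dots,t_d]]$, for every $d\ge1$.
\item The domain $R=k[[s^9,s^{12},s^{15},s^{28},s^{35}]]$. The elements $s^{24}$, $s^{27}$, $s^{30}$, $s^{56}$, $s^{63}$ and $s^{70}$ lie in $s^9R$. So there is a surjection $A\to R/s^9R$, and both rings have length $9$.
\item The completion of $S\otimes_kS$ at the origin, where $S=k[a^3,a^2b,ab^2,b^3]$. Indeed, $S/(a^3,b^3)\cong Q_1$. This is a normal domain of dimension $4$.
\end{enumerate}
Each of these rings has a canonical module $\omega$, and $\MCM=\G_\omega$. So the condition $C\in\M$ cannot be deleted from Theorem \ref{sanders}, over any field and in any positive dimension.
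\end{example}

\end{document}
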